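# A short proof that a small cluster can be located privately

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Nissim, Stemmer and Vadhan on the differentially private 1-cluster problem. The center is found by repeating one trial until it accepts: threshold a Gaussian vector indexed by the data, subsample, and release a noisy mean if the subsample has small diameter. The radius is found by a recursion that makes one random draw per level. The only privacy results we quote are the Gaussian mechanism and basic composition. The proof also improves the approximation factor from $O(\sqrt{\log n})$ to a constant, and it lowers both the required cluster size and the loss.

## 1. The theorem

Let $X^d$ be the grid in $[0,1]^d$ with step $u=1/(|X|-1)$. A database is a tuple $S=(x_1,\dots,x_n)$ of grid points, always counted with multiplicity. Two databases are *neighbors* if they differ in one entry. An algorithm $A$ is *$(\epsilon,\delta)$-private* if
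$$\Pr[A(S)\in E]\le e^\epsilon\Pr[A(S')\in E]+\delta$$
for all neighbors $S,S'$ and all events $E$.

Given $t\le n$, let $r_{\rm opt}$ be the least radius of a ball containing $t$ input points. We allow this ball any center in $\mathbb R^d$, which only strengthens the result. An algorithm *solves the 1-cluster problem with parameters $(\Delta,w)$ and error $\beta$* if, with probability at least $1-\beta$, it outputs a ball of radius at most $w\,r_{\rm opt}$ containing at least $t-\Delta$ input points.

We work in the usual range $0<\epsilon\le1$ and $0<\beta,\delta\le\frac12$. As in [NSV16], algorithms use real arithmetic, can sample Gaussians, and output a center in $\mathbb R^d$. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(j+1)=2^{\mathrm{tow}(j)}$, and let $\log^*y$ be the least $j$ with $y\le\mathrm{tow}(j)$. Put
$$D=\log^*\big(2|X|\sqrt d\big),\qquad \Lambda=\ln\frac{n}{\beta\delta}.$$

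**Theorem.** *There is an absolute constant $C$ such that, if*
$$t\ \ge\ \frac C\epsilon\Big(\sqrt{d\Lambda}+D2^D\Lambda\Big),$$
*then an $(\epsilon,\delta)$-private algorithm running in time $\mathrm{poly}(n,d,1/\beta,\log|X|)$ solves the 1-cluster problem with error $\beta$ and parameters*
$$w=404,\qquad \Delta=O\big(D2^D\Lambda/\epsilon\big).$$

### Previous results

The main theorem of Nissim, Stemmer and Vadhan [NSV16, Theorem 3.2] gives, in time $\mathrm{poly}(n,d,1/\beta,\log|X|)$,
$$w=O(\sqrt{\log n}),\qquad \Delta=O\Big(\frac{9^D}{\epsilon}\log\frac n\delta\,\log\frac1\beta\Big),$$
provided that
$$t\ge C'\,\frac{9^D\sqrt d}{\epsilon}\,\log\frac1\beta\,\log\frac{nd}{\beta\delta}\,\sqrt{\log\frac1{\beta\delta}}.$$
Our theorem implies this one, because $D2^D\le 9^D$ and $\Lambda=O(\log\frac n\delta\log\frac1\beta)$.

Their proof finds the radius with the quasi-concave optimizer of Beimel, Nissim and Stemmer [BNS13], used as a black box. To find the center it uses:

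- a Johnson–Lindenstrauss projection and randomly shifted grids;
- the sparse vector technique and a stable histogram;
- a random rotation and $d$ more stable histograms, combined by advanced composition;
- a noisy average with a privately estimated denominator.

Nissim and Stemmer [NS18] obtained $w=O(1)$ by locality-sensitive hashing, at the cost of a factor $n^{0.1}$ in $t$ and $\Delta$. The exponent can be any positive constant. Ghazi, Kumar and Manurangsi [GKM20] obtained $w=1+\alpha$ with $\Delta=\widetilde O_\alpha(\sqrt d/\epsilon)$, using projection, lattice covers and private sparse selection.

Two components of the original proof also have better replacements. FriendlyCore [TCK+22] simplifies the private averaging, and Cohen et al. [CLN+23] reduce the error of quasi-concave optimization over $N$ solutions to $\widetilde O(2^{\log^*N})$. The shortest proof we know how to assemble from this literature still needs a projection and three separately analyzed private algorithms: a quasi-concave optimizer, a selector of a heavy cell, and an averaging procedure.

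### What is new

The contribution is the proof, which consists of two lemmas.

- **The center (Lemma 1).** The cluster is never privately selected, and no bounding box or stable core is computed. A random filter isolates the cluster with probability $\Omega(1/n^2)$. An exact test on a subsample certifies the size and diameter of the cluster, and it also bounds the sensitivity of the mean. Of the tools listed above, only Gaussian noise remains.
- **The radius (Lemma 2).** We prove the $\log^*$ bound directly. Each level of the recursion is a single draw from an explicit distribution.

We have not seen constant $w$ stated together with the loss bound of [NSV16], though we do not claim that it is beyond existing tools.

Several underlying ideas are known:

- The filter is a Gaussian locality-sensitive filter [BDGL16, Chr17]. Such filters were used for private range counting in [ABS25].
- Subsampling turns one-sided privacy into two-sided privacy [GKK+24].
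- Repetition with random stopping preserves privacy [LT19].
- Recursion on scales is from [BNS13], and each draw in Lemma 2 is an exponential mechanism [MT07]. That lemma solves a form of the generalized interior point problem [BDRS18, CLN+23, LRSS25].
- Measuring the radius through many balls centered at input points is from [NSV16].

We prove what we need of each.

### Standard facts used

Throughout, $g$ is a standard Gaussian vector in $\mathbb R^d$.

1. **Composition** [DR14, Appendix B]. Running an $(\epsilon_1,\delta_1)$-private algorithm and then an adaptively chosen $(\epsilon_2,\delta_2)$-private algorithm is $(\epsilon_1+\epsilon_2,\delta_1+\delta_2)$-private.
2. **Gaussian mechanism** [DR14, Theorem A.1, with privacy parameter $1/2$]. If $L\ge1$ and $\sigma\ge4\sqrt L\,\|a-b\|$, then for every event $E$,
$$\Pr[a+\sigma g\in E]\le2\Pr[b+\sigma g\in E]+e^{-L}.$$
3. **Tail bounds.** We have
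$$\Pr[|N(0,1)|>\lambda]\le2e^{-\lambda^2/2},\qquad \Pr[\mathrm{Bin}(s,p)<ps/2]\le e^{-ps/8},$$
$$\Pr\big[\|g\|>2\sqrt{d+L}\,\big]\le e^{-L}.$$
The last follows from Markov's inequality and $\mathbb E\,e^{\|g\|^2/4}=2^{d/2}$.

## 2. Finding the center

**Lemma 1.** *Let $p=\epsilon/16$ and $L=\ln\frac{4000n^3}{\beta\delta}$. Let $r\ge0$, and let $s\le n$ be an integer with $ps\ge800\sqrt{L(d+L)}$. There is an $(\epsilon,\delta)$-private algorithm, running in time $\mathrm{poly}(n,d,1/\beta)$, with the following property. If some input point has at least $s$ input points within distance $r$, then with probability at least $1-\beta$ the output has at least $s-L/p$ input points within distance $101r$.*

*Proof.* Set
$$\lambda=\sqrt{2\ln(4n)},\qquad \gamma=\frac{\beta}{4000n^2},\qquad \eta=e^{-L}=\frac{\gamma\delta}{n},\qquad \sigma=\frac{400r\sqrt L}{ps}.$$
Let $K$ be the $n\times n$ matrix
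$$K_{ij}=\exp\Big(-\frac{\|x_i-x_j\|^2}{200r^2}\Big).$$
It is positive semidefinite, being the Gram matrix of the random variables $\exp\big(\sqrt{-1}\,\langle g,x_j\rangle/(10r)\big)$. For $r=0$ take the limit $K_{ij}=\mathbf 1[x_i=x_j]$. For a set $T$ of indices, its diameter and its mean $\bar x_T$ are those of the corresponding points.

> **One trial.**
>
> 0. With probability $\gamma$, give up: output the origin and stop.
> 1. Draw $Z\sim N(0,K)$ and let $B=\{i: Z_i\ge1.1\lambda\}$.
> 2. Pad $B$ with dummies to size $\max(|B|,s)$. Keep each element independently with probability $p$, and call the result $T$.
> 3. If $T$ is nonempty, contains no dummy, and has diameter at most $50r$, *accept* and output $\bar x_T+\sigma g$. Otherwise output nothing.

The algorithm runs independent trials and returns only the first output. We cap the number of trials at the end of the proof.

Let $\mu(E)$ be the probability that one trial outputs a point of $E$, and let $M=\mu(\mathbb R^d)$. Then $M\ge\gamma$, and the algorithm's output has law $\mu/M$.

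**A trial accepts often enough.** Suppose that $x_1$, say, has at least $s$ input points within distance $r$. Write $Z_i=K_{i1}Z_1+W_i$. The Gaussian vector $W$ is uncorrelated with $Z_1$, hence independent of it, and $W_i$ has variance $1-K_{i1}^2$. Consider the two independent events
$$|W_i|\le\lambda\sqrt{1-K_{i1}^2}\ \text{ for all } i,\qquad\text{and}\qquad 1.3\lambda\le Z_1\le1.4\lambda .$$
The first has probability at least $1-2ne^{-\lambda^2/2}=\frac12$. The second has probability at least $0.1\lambda\,e^{-\lambda^2}/\sqrt{2\pi}\ge1/(250n^2)$. When both occur:

- If $\|x_i-x_1\|\le r$, then $K_{i1}\ge K_{i1}^2\ge0.99$, so $Z_i\ge0.99\cdot1.3\lambda-0.1\lambda>1.1\lambda$.
- If $\|x_i-x_1\|>25r$, then $K_{i1}\le0.05$, so $Z_i\le0.05\cdot1.4\lambda+\lambda<1.1\lambda$.

Thus $B$ has at least $s$ elements and diameter at most $50r$. The trial then accepts unless $T$ is empty, which has probability at most $e^{-ps}\le\frac12$. Hence
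$$M\ge\frac1{1000n^2}=\frac{4\gamma}\beta. \tag{1}$$

**Accuracy.** Call $i$ *sparse* if fewer than $s-L/p$ input points lie within $50r$ of $x_i$. Fix a sparse $i$. Whatever $B$ is, more than $L/p$ elements of the padded set are dummies or are farther than $50r$ from $x_i$. An accepted sample containing $i$ must miss all of them, which has probability at most $(1-p)^{L/p}\le\eta$.

Also, $2\sigma\sqrt{d+L}\le r$, so $\|\sigma g\|>r$ with probability at most $\eta$.

Therefore the probability that a trial gives up, accepts a sample containing a sparse index, or adds noise longer than $r$ is at most $\gamma+n\eta+\eta\le3\gamma$. Any other output is within $51r$ of a non-sparse point, and so within $101r$ of at least $s-L/p$ input points. By (1), the algorithm fails with probability at most $3\gamma/M\le3\beta/4$.

**Privacy of one trial.** Now let $S,S'$ be arbitrary neighbors, differing in entry $n$, say. Primes denote quantities for $S'$. Fix an event $E$. For $T\subseteq[n]$, steps 1 and 2 produce $T$ with probability
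$$P(T)=\mathbb E_B\Big[\mathbf 1[T\subseteq B]\;p^{|T|}(1-p)^{\max(|B|,s)-|T|}\Big]. \tag{2}$$
Let $\nu(T)$ be the probability that step 3, given $T$, outputs a point of $E$. For $T\subseteq[n-1]$ and $T^+=T\cup\{n\}$ we claim:

- (a) $P(T)\le(1+2p)P'(T)$ and $\nu(T)=\nu'(T)$.
- (b) $P(T^+)\le2p\,P(T)$.
- (c) $\nu(T^+)\le2\nu(T)+\eta+\mathbf 1[\,|T|<ps/2\,]$.

For (a), neither $\nu(T)$ nor the law of $(Z_1,\dots,Z_{n-1})$ depends on $x_n$. So we can couple $B$ and $B'$ to agree outside $\{n\}$. The expression in (2) then changes by a factor of at most $1/(1-p)\le1+2p$.

Claim (b) follows from (2), since $p/(1-p)\le2p$.

For (c), we may assume that $|T|\ge ps/2$ and that $T^+$ is accepted. Then $T$ is accepted too, and
$$\|\bar x_{T^+}-\bar x_T\|=\frac{\|x_n-\bar x_T\|}{|T|+1}\le\frac{100r}{ps}=\frac{\sigma}{4\sqrt L}.$$
The Gaussian mechanism gives (c).

The padded set has at least $s$ elements, so the sets with $|T|<ps/2$ have total probability at most $e^{-ps/8}\le\eta$. Pairing each $T$ with $T^+$, we get
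$$\sum_{T\subseteq[n]}P(T)\nu(T)\ \le\ (1+4p)\sum_{T\subseteq[n-1]}P(T)\nu(T)+4p\eta\ \le\ e^{6p}\sum_{T\subseteq[n]}P'(T)\nu'(T)+4p\eta .$$
The first inequality uses (b) and (c), and the second uses (a). Step 0 ignores the data, so
$$\mu(E)\le e^{6p}\mu'(E)+4p\eta. \tag{3}$$

**Privacy of the algorithm.** Apply (3) to $E=\mathbb R^d$ with $S$ and $S'$ exchanged. Since $\eta\le\gamma\le M$, this gives $M'\le(e^{6p}+4p)M\le e^{10p}M$. Dividing (3) by $M$,
$$\frac{\mu(E)}M\ \le\ e^{16p}\,\frac{\mu'(E)}{M'}+\frac{4p\eta}\gamma\ \le\ e^{\epsilon}\,\frac{\mu'(E)}{M'}+\frac\delta4 .$$

**Running time.** If there is no output after $\lceil L/\gamma\rceil$ trials, return the origin. On every database this happens with probability at most $(1-\gamma)^{L/\gamma}\le\eta$. It adds at most $\eta\le\beta/4$ to the failure probability, and at most $(1+e^\epsilon)\eta\le3\delta/4$ to the additive privacy term. Each trial takes time $\mathrm{poly}(n,d)$ and $L\le s\le n$, so the total time is $\mathrm{poly}(n,d,1/\beta)$. ∎

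## 3. Finding the radius

Two nondecreasing sequences $a_0,\dots,a_m$ and $a'_0,\dots,a'_m$ *interlace* if $a_j\le a'_{j+1}$ and $a'_j\le a_{j+1}$ for all $j<m$. We want a point between $a_0$ and $a_m$ whose distribution changes little under interlacing. The idea is to find recursively the scale on which the sequence spreads out, and then to sample near its median at that scale.

In the next lemma, $D$ is any nonnegative integer.

**Lemma 2.** *Let $\alpha,\theta\in(0,1]$, and put*
$$k=\Big\lceil\frac1\alpha\ln\frac9{\alpha\theta}\Big\rceil,\qquad m=2k(2^D-1).$$
*For every positive integer $N\le\mathrm{tow}(D)$, there is a $\mathrm{poly}(N,m)$-time algorithm that takes integers $0\le a_0\le\dots\le a_m<N$ and outputs $z\in\{0,\dots,N-1\}$. Some of its runs are designated* clean*, in such a way that:*

1. *A run is clean with probability at least $1-D\theta$, and a clean run has $a_0\le z\le a_m$.*
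2. *If $a$ and $a'$ interlace, then $\Pr_a[\text{clean, output } z]\le e^{4\alpha D}\Pr_{a'}[\text{output } z]$ for every $z$.*

*Proof.* We use induction on $D$. If $N=1$, which covers the case $D=0$, output $0$ and call the run clean.

Otherwise let $v=m/2$. Define nested integer intervals and their scales by
$$I_j=\{a_{v-j},\,a_{v-j}+1,\dots,a_{v+j}\}\quad(0\le j\le v),$$
$$b_j=\big\lfloor\log_3|I_{j+1}|\big\rfloor\quad(0\le j\le v-k).$$
The sequence $b$ is nondecreasing, and its entries are less than $\lceil\log_2N\rceil\le\mathrm{tow}(D-1)$. Also $v-k=2k(2^{D-1}-1)$. So we can run the algorithm recursively on $b$; let $h$ be its output.

Let $\ell(z)$ be the number of intervals among $I_0,\dots,I_v$ that miss $z$. Output $z\in\{0,\dots,N-1\}$ with probability proportional to the weight
$$\exp\Big(-\alpha\,\ell(z)-\alpha\,\frac{|z-a_v|}{3^{h+1}}\Big). \tag{4}$$
Call the run clean if the recursive run is clean and $z\in I_v=\{a_0,\dots,a_m\}$.

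If the recursive run is clean, then $b_0\le h\le b_{v-k}$, and therefore
$$|I_1|<3^{h+1}\qquad\text{and}\qquad|I_{v-k+1}|\ge3^h. \tag{5}$$

*Proof of 1.* Fix $h$ satisfying (5). The interval $I_{v-k+1}$ contains $3^h$ integers within distance $3^h$ of $a_v$. Each of them has weight at least $e^{-\alpha(v-k+1)-1/3}$.

Points outside $I_v$ have $\ell(z)=v+1$. Their total weight is at most
$$e^{-\alpha(v+1)}\cdot2\sum_{i\ge1}e^{-\alpha i/3^{h+1}}\ \le\ e^{-\alpha(v+1)}\cdot\frac{6\cdot3^h}{\alpha}.$$
Hence $z\notin I_v$ with probability at most $6e^{1/3}e^{-\alpha k}/\alpha\le\theta$. The recursive run is unclean with probability at most $(D-1)\theta$, so part 1 follows.

*Proof of 2.* Interlacing gives $I_j\subseteq I'_{j+1}$ and $I'_j\subseteq I_{j+1}$ for $j<v$. It follows that $b$ and $b'$ interlace, that $|\ell(z)-\ell'(z)|\le1$ for all $z$, and that $a'_v\in I_1$.

For $h$ satisfying (5) we thus have $|a_v-a'_v|<3^{h+1}$. Replacing $a$ by $a'$ then changes each weight (4) by a factor of at most $e^{2\alpha}$ in either direction. So it changes the conditional probability of $z$ given $h$ by a factor of at most $e^{4\alpha}$. Summing over $h$ satisfying (5) and using induction,
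$$\Pr_a[\text{clean},z]\ \le\ \sum_h\Pr_b[\text{clean},h]\,\Pr_a[z\mid h]\ \le\ e^{4\alpha D}\sum_h\Pr_{b'}[h]\,\Pr_{a'}[z\mid h]\ \le\ e^{4\alpha D}\Pr_{a'}[z].$$

Each level computes at most $N$ weights, which gives the time bound. ∎

## 4. Proof of the theorem

Let $N=\lceil\log_2(|X|\sqrt d)\rceil+2$, so that $N\le2|X|\sqrt d\le\mathrm{tow}(D)$. The candidate radii are
$$r_0=0,\qquad r_z=2^{z-1}u\quad(1\le z<N).$$
The last one is at least $\sqrt d$, the diameter of the cube.

For $1\le j\le n$, let $\rho_j(S)$ be the least $z$ such that *at least $j$ input points each have at least $j$ input points within distance $r_z$*. These numbers are nondecreasing in $j$ and can be computed from the pairwise distances. They have two further properties.

- **Interlacing.** For neighbors, $\rho_j(S')\le\rho_{j+1}(S)$. Indeed, changing one entry removes at most one of the $j+1$ witnesses, and it lowers the count of each remaining witness by at most one.
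- **Approximation.** We have $r_{\rho_t(S)}\le4r_{\rm opt}$. Indeed, $t$ points in an optimal ball have some diameter $y\le2r_{\rm opt}$. Either $y=0$ or $u\le y\le\sqrt d$, so some candidate radius lies in $[y,2y]$. At that radius all $t$ points are witnesses.

**Step 1.** Take $\alpha=\epsilon/(8D)$ and $\theta=\beta\delta/(2D)$ in Lemma 2. Since $n\ge t\ge D/\epsilon$, we have $\ln\frac9{\alpha\theta}=O(\Lambda)$, and so $m=O(D2^D\Lambda/\epsilon)$. For large enough $C$, the integer $s=t-m$ is at least $t/2$.

Run Lemma 2 on $(\rho_s(S),\dots,\rho_t(S))$. Let $z$ be its output and put $r=r_z$. Neighbors give interlacing sequences, and a run is unclean with probability at most $\beta\delta/2$. So this step is $(\epsilon/2,\delta/2)$-private.

With probability at least $1-\beta/2$ we have $\rho_s(S)\le z\le\rho_t(S)$. In that case $r\le4r_{\rm opt}$, and some input point has at least $s$ input points within distance $r$.

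**Step 2.** Run Lemma 1 with this $r$ and $s$, and with parameters $\epsilon/2,\delta/2,\beta/2$. Here $p=\epsilon/32$ and $L=O(\Lambda)$, so the condition $ps\ge800\sqrt{L(d+L)}$ holds for large enough $C$. Output the ball of radius $101r$ around the resulting point.

By composition, the algorithm is $(\epsilon,\delta)$-private. With probability at least $1-\beta$, the ball has radius at most $404\,r_{\rm opt}$ and contains at least
$$t-m-L/p\ =\ t-O\big(D2^D\Lambda/\epsilon\big)$$
input points. Since $m\le n$ and $N=O(\log(|X|d))$, the running time is $\mathrm{poly}(n,d,1/\beta,\log|X|)$. ∎

## References

- [ABS25] M. Aumüller, F. Boninsegna, F. Silvestri. Differentially private high-dimensional approximate range counting, revisited. FORC 2025. arXiv:2409.07187.
- [BDGL16] A. Becker, L. Ducas, N. Gama, T. Laarhoven. New directions in nearest neighbor searching with applications to lattice sieving. SODA 2016.
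- [BDRS18] M. Bun, C. Dwork, G. Rothblum, T. Steinke. Composable and versatile privacy via truncated CDP. STOC 2018.
- [BNS13] A. Beimel, K. Nissim, U. Stemmer. Private learning and sanitization: pure vs. approximate differential privacy. APPROX-RANDOM 2013.
- [Chr17] T. Christiani. A framework for similarity search with space-time tradeoffs using locality-sensitive filtering. SODA 2017.
- [CLN+23] E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Õptimal differentially private learning of thresholds and quasi-concave optimization. STOC 2023. arXiv:2211.06387.
- [DR14] C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy.* Foundations and Trends in Theoretical Computer Science 9, 2014.
- [GKK+24] B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, A. Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. 2024. arXiv:2405.18534.
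- [GKM20] B. Ghazi, R. Kumar, P. Manurangsi. Differentially private clustering: tight approximation ratios. NeurIPS 2020. arXiv:2008.08007.
- [LRSS25] E. Linder, S. Raskhodnikova, A. Smith, T. Steinke. Privately evaluating untrusted black-box functions. STOC 2025. arXiv:2503.19268.
- [LT19] J. Liu, K. Talwar. Private selection from private candidates. STOC 2019. arXiv:1811.07971.
- [MT07] F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
- [NS18] K. Nissim, U. Stemmer. Clustering algorithms for the centralized and local models. ALT 2018. arXiv:1707.04766.
- [NSV16] K. Nissim, U. Stemmer, S. Vadhan. Locating a small cluster privately. PODS 2016. arXiv:1604.05590.
- [TCK+22] E. Tsfadia, E. Cohen, H. Kaplan, Y. Mansour, U. Stemmer. FriendlyCore: practical differentially private aggregation. ICML 2022. arXiv:2110.10132.
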